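# A short proof of fast sparse α-navigable graph construction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conway et al. construct an α-navigable graph whose degrees are within $O(\log n)$ of those of the sparsest $(1+\varepsilon)\alpha$-navigable graph, in time $\widetilde O(n^\omega\log(\Delta)/\varepsilon)$. We give a short, self-contained proof of this theorem, with $n^2$ in place of $n^\omega$. The algorithm never estimates the optimum. Its analysis uses counting, the inequality $(1+p)(1-p)\le 1$, and Markov's inequality. Changing one line and adding one short argument also recovers the stronger theorem of Chen and Zhang, which has no $\varepsilon$ or $\Delta$.

## 1. Introduction

Let $P$ be a set of $n\ge2$ points. Let $d:P\times P\to\mathbb R_{\ge0}$ satisfy $d(x,y)=0$ if and only if $x=y$. We assume neither symmetry nor the triangle inequality. Let $\Delta$ be the ratio of the largest to the smallest nonzero distance. Evaluating $d$, an arithmetic operation, and drawing a random $O(\log n)$-bit integer each take constant time.

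For $\alpha\ge1$, a directed graph on $P$ is **α-navigable** if, for every *source* $s$ and *target* $t\ne s$, some edge $(s,v)$ satisfies $d(v,t)<d(s,t)/\alpha$. Let $\mathrm{OPT}_\alpha(s)$ be the least possible out-degree of $s$ in such a graph. Different sources have independent constraints, so the least possible number of edges is $\mathrm{OPT}_\alpha=\sum_s\mathrm{OPT}_\alpha(s)$.

### Previous results

Conway et al. [3] and Khanna, Padaki and Waingarten [4] observed that each source poses a set cover problem. Both obtained an $O(\log n)$-approximation and showed that an $o(\log n)$-approximation is NP-hard. The algorithm of [3] runs in time $\widetilde O(\min\{n\,\mathrm{OPT}_\alpha,n^{2.5}\})$, and in time $\widetilde O(n^2)$ for $\alpha=1$ and points in general position. For metrics, [4] competes with $\mathrm{OPT}_{2(1+\varepsilon)\alpha}$ in time $\widetilde O(n^\omega\log(\Delta)/\varepsilon)$, where $\omega\ge2$ is the matrix multiplication exponent.

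The theorem we reprove removes the factor 2 and the metric assumption.

**Theorem A** (Conway et al. [1, Theorems 1.2 and 3.1]). *For $\alpha\ge1$ and $\varepsilon>0$, a randomized algorithm running in time $\widetilde O(n^\omega\log(\Delta)/\varepsilon)$ constructs an α-navigable graph in which, with high probability, every $s$ has out-degree $O(\log n)\cdot\mathrm{OPT}_{(1+\varepsilon)\alpha}(s)$.*

As in [1, Lemma 2.5], the factor $\log(\Delta)/\varepsilon$ stands for the number of distance scales, $1+\log_{1+\varepsilon}\Delta$.

The best known result is due to Chen and Zhang [2], who state it for metrics. With high probability, they obtain out-degrees $O(\log n)\cdot\mathrm{OPT}_\alpha(s)$ in time $O(n^2\log^2n)$, without matrix multiplication. Theirs is the simplest earlier approach that we know.

### What is new

Our contribution is a simpler algorithm and proof. Throughout, $c\ge1$ is a fixed integer and
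$$K=(c+4)\log_2 n.$$

**Theorem 1.** *Let $\alpha\ge1$ and $\varepsilon>0$. The algorithm of Section 2 always returns an α-navigable graph, and always runs in time*
$$O\big(n^2(\log n+\log_{1+\varepsilon}\Delta)\big).$$
*With probability at least $1-n^{-c}$, every $s$ has out-degree at most $2K\cdot\mathrm{OPT}_{(1+\varepsilon)\alpha}(s)$.*

Since $\omega\ge2$, this implies Theorem A, and summing over $s$ gives the bound on the total number of edges. Section 3 contains the whole proof and uses no outside results. Section 4, which is not needed for Theorem A, recovers the bounds of Chen and Zhang from the same analysis.

The table shows what the proof removes.

| Task | Conway et al. [1] | Chen–Zhang [2] | This paper |
|---|---|---|---|
| Handle the unknown optimum | Doubling guesses | Degree estimates, with pivots for each | Not needed |
| Choose edges | Voting on a sample | Greedy set cover on a sample | One weighted draw per round |
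| Bound the degree | Chernoff bound, union bound over all small covers, halving phases | Hoeffding bound, union bound over all small covers, halving phases | $(1+p)(1-p)\le1$ and Markov's inequality |
| Bound the cost of listing the points that cover a target | Extra random edges | Extra random pivots | The same count that bounds the degree |
| Track uncovered targets | Rounding and fast matrix multiplication | A second pivot set, built by adaptive sampling | A greedy choice and counting |

### Credit for the ideas

- The set cover view and the sorted distance lists come from [3, 4].
- Drawing a set by weight while increasing the weights of the sets containing a random uncovered element is the LearnOrCover rule of Gupta, Kehne and Levin [5]. It builds on the reweighting method of Clarkson [6] and Brönnimann and Goodrich [7].
- In place of the KL-divergence analysis of [5], we use a product potential in the style of Koufogiannakis and Young [8], who build on Grigoriadis and Khachiyan [9].
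- Bounding work by the number of times a weight can double is familiar from Agarwal and Pan [10].
- Landmarks with small clusters are due to Thorup and Zwick [11]. Chen and Zhang [2] applied them to navigable graphs.

Here we define clusters with a $(1+\varepsilon)$ slack and choose one landmark greedily per round, in step with the reweighting. The cost of all rounds is then bounded by a single deterministic count.

## 2. The algorithm

Put $\beta=(1+\varepsilon)\alpha$. For $s\ne t$, define the ball
$$B_s(t)=\{v\in P: d(v,t)<d(s,t)/\beta\}.$$
It contains $t$. By definition, some set of $\mathrm{OPT}_\beta(s)$ points meets all the balls $B_s(t)$ with $t\ne s$.

Each source $s$ keeps two things:

- a set $U_s$ of pending targets, initially $P\setminus\{s\}$;
- a weight $w_s(v)$ for each $v\in P$, initially 1, with total $W_s=\sum_v w_s(v)$.

Call $s$ *active* if $U_s\neq\emptyset$.

All sources share a number $D(t)$ for each target $t$, initially $\infty$. These numbers define the *cluster* of each point $v$:
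$$C(v)=\{t\in P:(1+\varepsilon)\,d(v,t)<D(t)\}.$$

> **Algorithm.** Start with no edges. While some source is active, perform the following *round*.
>
> 1. If an active source $s$ has $W_s>n^{c+3}$, *abort* and return the complete graph.
> 2. Let the *landmark* $a$ be a point with the largest cluster.
> 3. For each active source $s$:
>    - (a) Independently draw $u\in U_s$ uniformly and $v\in P$ with probability $w_s(v)/W_s$.
>    - (b) Double $w_s(x)$ for every $x\in B_s(u)$.
>    - (c) For each $q\in\{v,a\}$, add the edge $(s,q)$, and delete from $U_s$ every $t\in C(q)$ with $d(q,t)<d(s,t)/\alpha$.
> 4. For every $t\in C(a)$, *update* $t$ by setting $D(t)\leftarrow d(a,t)$.
>
> Return the graph, without loops or repeated edges.

The drawn point $v$ keeps the number of rounds small. The landmark $a$ keeps the clusters small, so that scanning them is cheap.

## 3. Proof of Theorem 1

### Correctness and termination

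A target $t$ leaves $U_s$ only when $s$ receives an edge $(s,q)$ with $d(q,t)<d(s,t)/\alpha$. This edge is not a loop, because $\alpha\ge1$. The complete graph is also α-navigable. So the output is always α-navigable.

Line 3(c) scans only a cluster. The first lemma shows that this suffices.

**Lemma 1.** *If $t\in U_s$ at the start of a round and $v\in B_s(t)$, then $t\in C(v)$. Hence, if $s$ draws $v$, line 3(c) deletes $t$.*

*Proof.* We claim that $D(t)\ge d(s,t)/\alpha$. This is clear if $D(t)=\infty$. Otherwise $D(t)=d(a,t)$, where $a$ is the landmark of an earlier round in which $t\in C(a)$. In that round $s$ scanned $C(a)$ and kept $t$, which proves the claim. Therefore
$$(1+\varepsilon)\,d(v,t)<d(s,t)/\alpha\le D(t).\qquad\blacksquare$$

The values $D(t)$ only decrease, so clusters only shrink, and line 4 empties $C(a)$. While some target $t$ is pending, Lemma 1 with $v=t$ shows that some cluster is nonempty. So every landmark has a nonempty cluster when chosen, and no landmark is chosen twice. Thus **there are at most $n$ rounds**.

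### The algorithm rarely aborts

**Lemma 2.** *The algorithm aborts with probability at most $n^{-c}$.*

*Proof.* Fix $s$ and drop it from the notation. Consider the product $\Phi=W\cdot|U|$. Condition on everything before one execution of lines 3(a)–(c) for $s$, and put
$$p=\frac1{W|U|}\sum_{t\in U}w(B(t)),$$
where $w(B)$ is the total weight of $B$. Let $W'$ and $U'$ be the values after this execution.

The total weight grows by $w(B(u))$, and $u$ is uniform in $U$. By Lemma 1, each $t\in U$ is deleted with probability at least $w(B(t))/W$. Hence
$$\mathbb E[W']=(1+p)W,\qquad \mathbb E|U'|\le(1-p)|U|.$$
Now $W'$ depends only on $u$, and $U'$ depends only on $v$. They are therefore independent, and
$$\mathbb E\big[W'\,|U'|\big]\le(1+p)(1-p)\,W|U|\le\Phi.$$

Initially $\Phi<n^2$, and none of the at most $n$ rounds increases its expectation. So the final value of $\Phi$ has expectation less than $n^2$. If $s$ causes an abort, this final value exceeds $n^{c+3}$. By Markov's inequality, that has probability at most $n^{-c-1}$. Sum over the $n$ sources. ∎

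### Degrees

Line 3 is executed for $s$ only when $W_s\le n^{c+3}$, and it at most doubles $W_s$. So no weight ever exceeds $2n^{c+3}\le2^K$. That is,
$$\text{each weight } w_s(x) \text{ is doubled at most } K \text{ times.}\tag{1}$$

Fix a set of $\mathrm{OPT}_\beta(s)$ points that meets every ball $B_s(t)$. Each execution of line 3 for $s$ doubles the weight of at least one of these points. By (1), there are at most $K\cdot\mathrm{OPT}_\beta(s)$ such executions, and each adds at most two edges. Unless the algorithm aborts, every $s$ therefore has out-degree at most $2K\cdot\mathrm{OPT}_\beta(s)$.

### Running time

Store every set as an array with a table of positions. Insertion, deletion, membership and uniform sampling then take constant time.

*Lines 3(a) and 3(b).* At the start, sort $P$ by distance to each target, in total time $O(n^2\log n)$. The ball $B_s(u)$ is a prefix of the list of $u$, so it can be listed in constant time per point.

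For each source, group the points by weight. By (1) there are $O(\log n)$ groups. A doubling moves one point to the next group and adjusts $W_s$, in constant time. A draw picks a group in proportion to its total weight and then a uniform member, in time $O(\log n)$. There are at most $n^2K$ doublings by (1), and at most $n^2$ draws. The total is $O(n^2\log n)$.

*The remaining lines.* Lines 1 and 2 take $O(n)$ time per round. Line 3(c) takes $O(|C(a)|)$ time per source, because $C(a)$ is the largest cluster. After each update of a target $t$ in line 4, we recheck its membership in all $n$ clusters. So these lines cost $O(n\,|C(a)|)$ per round.

The round makes exactly $|C(a)|$ updates. Hence
$$\text{total time}=O\big(n^2\log n+n\cdot(\text{number of updates})\big).\tag{2}$$

*Counting updates.* The finite values taken by $D(t)$ are distances. Each is less than $1/(1+\varepsilon)$ times the previous one. So at most $1+\log_{1+\varepsilon}\Delta$ of them are positive, and at most one is zero. There are thus at most $n(2+\log_{1+\varepsilon}\Delta)$ updates in all. Substituting in (2) completes the proof of Theorem 1. ∎

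## 4. Removing ε and Δ

We used $\varepsilon>0$ only to count updates. A random choice of landmark does the same job.

Set $\varepsilon=0$, so that $\beta=\alpha$, and replace line 2 by:

> 2′. Let $j$ be the integer such that the largest cluster has size in $[2^j,2^{j+1})$. Choose $a$ uniformly among the points whose clusters have size at least $2^j$.

**Theorem 2** (the bounds of Chen and Zhang [2]). *The modified algorithm always returns an α-navigable graph. With probability at least $1-2n^{-c}$, it runs in time $O(n^2\log^2n)$ and every $s$ has out-degree at most $2K\cdot\mathrm{OPT}_\alpha(s)$.*

*Proof.* In each round, every cluster has size less than $2|C(a)|$. So Section 3 remains valid up to and including (2). It suffices to show that there are $O(n\log^2n)$ updates with probability at least $1-n^{-c}$. We use the standard halving argument for random minima.

Call the rounds with a given value of $j$ *phase $j$*. There are at most $1+\log_2n\le n$ phases. Fix a phase $j$ and a target $t$, and let
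$$Y=\{v: |C(v)|\ge2^j\text{ and }t\in C(v)\}.$$
This set only shrinks. A round of phase $j$ updates $t$ exactly when $a\in Y$. Conditioned on this event and on the past, $a$ is uniform in $Y$. Afterwards $Y$ retains only points strictly closer to $t$ than $a$. So each such update at least halves $|Y|$ in expectation.

Let $y_0=n$. For $i\ge1$, let $y_i$ be the size of $Y$ just after the $i$th update of $t$ in phase $j$, or 0 if there is no such update. We have shown that $\mathbb E[y_{i+1}]\le\mathbb E[y_i]/2$, so $\mathbb E[y_i]\le n2^{-i}$.

An $(i+1)$st update requires $y_i\ge1$. For $i=\lceil(c+3)\log_2n\rceil$, Markov's inequality bounds its probability by $n^{-c-2}$. Sum over the at most $n^2$ pairs $(t,j)$. With probability at least $1-n^{-c}$, each target is updated $O(\log n)$ times in each of the $O(\log n)$ phases. ∎

**Remark (τ-monotonic graphs).** The proof of Theorem 2 uses $d(s,t)/\alpha$ only as a radius $r(s,t)\in(0,d(s,t)]$. For $\tau\ge0$, take instead
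$$r(s,t)=\max\{d(s,t)-\tau,\ d_{\min}\},$$
where $d_{\min}$ is the smallest nonzero distance. Then $d(v,t)<r(s,t)$ holds exactly when $v=t$ or $d(v,t)<d(s,t)-\tau$. This is the τ-monotonicity condition of [1, Section 3.3], so Theorem 2 holds for τ-monotonic graphs as well.
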